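# Quadratic Conductor Formulas for Arbitrary Smoothings and Arbitrary Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the quadratic Euler characteristics of the generic and special fibres of a proper degeneration with isolated hypersurface singularities. The base is any regular henselian local ring with perfect residue field of characteristic not 2, and the total space may be singular. The comparison is an identity in the Grothendieck–Witt ring of the fraction field. Each singular point contributes an explicit twisted residue form and a constant that does not depend on the smoothing. Using Witt-valued Dedekind sums, we evaluate the constant for all semi-quasi-homogeneous singularities, with no condition on the weights and no tameness assumption. Azouri's conductor formula is a special case.

## 1. Introduction

### 1.1. Conductor formulas

When a smooth proper variety of dimension $n$ acquires isolated singular points, its Euler characteristic changes by an amount that can be read off at those points. For a proper holomorphic function on a complex manifold, Milnor's work [Mi] gives
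$$\chi(X_t)-\chi(X_0)=(-1)^n\sum_p\mu_p,\tag{1.1}$$
where $\mu_p$ is the dimension of the Jacobian ring at $p$. For quasi-homogeneous singularities, Milnor and Orlik [MO] expressed $\mu_p$ through the weights. Over a general trait one must add a Swan conductor. The resulting formula is due to Deligne [SGA7, XVI] in equal characteristic and to Beraldo and Pippi [BP] in general.

The left side of (1.1) is the same for all smoothings of the given hypersurface singularities. This fails for the Euler characteristic of real points, and hence for invariants with values in quadratic forms.

### 1.2. Quadratic refinements

Motivic homotopy theory assigns to a $k$-variety $Y$ a class $\chi_c(Y)$ in the Grothendieck–Witt ring $\mathrm{GW}(k)$. The Milnor number is refined by the class $\mu^q$ of the residue form on the Jacobian ring [SS, KW].

Levine, Pepin Lehalleur and Srinivas related these invariants for the degeneration of a hypersurface to a cone. They conjectured that their answer holds point by point [LPLS, Conjecture 5.7]. Azouri [Az] proved the resulting formula
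$$\mathrm{sp}_t\chi_c(X_\eta)-\chi_c(X_\sigma)=\sum_p\mathrm{Tr}_{k(p)/k}\Big(\big\langle e\textstyle\prod_i a_i\big\rangle-\langle1\rangle+(-\langle e\rangle)^n\mu^q_p\Big)\tag{1.2}$$
for a regular scheme $X$, proper over a discrete valuation ring of equal characteristic zero with uniformizer $t$. Each singular point is assumed semi-quasi-homogeneous, with weights $a_i$ that are pairwise coprime and divide the degree $e$. See [Az2] for a recent survey.

These hypotheses are restrictive: among the Du Val surface singularities only $A_1$ has such weights. Moreover, the specialization map $\mathrm{sp}_t$ forgets part of $\chi_c(X_\eta)$. We remove the hypotheses on the weights, the total space and the dimension of the base. We also allow positive and mixed characteristic, and we compute $\chi_c(X_\eta)$ itself.

### 1.3. Outline and main results

Throughout, $A$ is a regular henselian local ring with fraction field $K$ and perfect residue field $k$ of exponential characteristic $\ell\ne2$. We put $S=\operatorname{Spec}A$, with closed point $\sigma$ and generic point $\eta$. Using $\mathrm{GW}(k)\cong\mathrm{GW}(A)$, we regard $\mathrm{GW}(k)$ as a subring of $\mathrm{GW}(K)$. We write $A\{x\}$ for the henselisation of $A[x_0,\dots,x_n]$ at the origin of the closed fibre. A bar denotes reduction to $k$.

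**Definition 1.1.** An *equation* over $A$ is an element $g\in A\{x\}$ such that $\bar g$ vanishes at the origin and has an isolated critical point there. The ring $J(g)=A\{x\}/(\partial_0g,\dots,\partial_ng)$ is then finite and free over $A$, and has a residue functional $\mathrm{res}_g$. Let $J^*(g)$ be the largest factor of $J(g)\otimes K$ in which $g$ is invertible. We define $\lambda(g)\in\mathrm{GW}(K)$ as the class of
$$J^*(g)\times J^*(g)\to K,\qquad (u,v)\mapsto \mathrm{res}_g\big((-g)^{n+1}uv\big).$$

Let $X\to S$ be proper and flat of relative dimension $n$, with $X_\eta$ smooth. Suppose that $X_\sigma$ has only isolated hypersurface singularities. For a singular point $p$, let $A_p$ be the finite étale local $A$-algebra with residue field $k(p)$, and let $K_p$ be its fraction field. Section 2, which collects preliminaries, shows that $\mathcal O^h_{X,p}\cong A_p\{x\}/(g_p)$ for some equation $g_p$.

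In Section 3 we localise the difference of Euler characteristics without resolving the singularities. In Section 4 we compute the local terms.

**Theorem 1.2.** *To each equation $\bar g$ over a perfect field $k$ of characteristic not $2$ is attached a class $\gamma(\bar g)\in\mathrm{GW}(k)$, depending only on $\bar g$, with the following property. For all $A$, $X$ and $g_p$ as above,*
$$\chi_c(X_\eta)-\chi_c(X_\sigma)=\sum_p\mathrm{Tr}_{K_p/K}\big(\gamma(\bar g_p)+(-1)^n\lambda(g_p)\big)\quad\text{in }\mathrm{GW}(K).$$

One constant therefore serves for every smoothing of a singularity, in equal or mixed characteristic. To evaluate it we use the following elements of the Witt ring $W(\mathbb Q)$, which are studied in Section 5.

**Definition 1.3.** Let $c=(c_i)$ be a finite sequence of integers, and put $\theta=\langle2\rangle-\langle1\rangle$. For odd $d\geq1$, let $\zeta$ be a primitive $d$-th root of unity. The *Dedekind form* is
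$$D_d(c)=\mathrm{Tr}_{\mathbb Q(\zeta)/\mathbb Q}\Big\langle\prod_{d\nmid c_i}(1-\zeta^{c_i})\Big\rangle .$$
For $d=2^rd'$ with $r\ge1$ and $d'$ odd, let $c[2^r]$ be the subsequence of entries divisible by $2^r$. Put $D_d(c)=\theta\, D_{d'}(c[2^r])$ if the number of other entries is even, and $D_d(c)=0$ otherwise.

These forms are defined over $\mathbb Z[1/2d]$, so they give classes over every field in which $2d$ is invertible.

Call $\bar g$ *semi-quasi-homogeneous* with principal part $F$ if $\bar g=F+(\text{terms of weighted degree}>e)$. Here $F$ is weighted homogeneous of degree $e$ for positive integer weights $a=(a_0,\dots,a_n)$, and $\{F=0\}$ is smooth outside the origin.

Put $a^\sharp=a$ for odd $n$ and $a^\sharp=(a,1)$ for even $n$. For $d\mid e$, obtain $F^{(d)}$ from $F$ by setting $x_i=0$ whenever $d\nmid a_i$. If no variable remains, put $\mu^q(F^{(d)})=\langle1\rangle$. When $e\in k^\times$, let $\kappa(F)\in\mathrm{GW}(k)$ be the element of rank zero with Witt class
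$$\kappa(F)=-\langle e\rangle\sum_{d\mid e,\ d>1}D_d(a^\sharp)\,\mu^q(F^{(d)}).$$
Section 6 proves our second main result.

**Theorem 1.4.** *Let $\bar g$ be a semi-quasi-homogeneous equation over $k$, with principal part $F$ and arbitrary weights.*

1. *If $e\in k^\times$, then $\gamma(\bar g)=\kappa(F)+\big((-\langle e\rangle)^n-(-1)^n\big)\mu^q(F)$.*
2. *Suppose $e=0$ in $k$. Replace $\bar g$ by a sufficiently high truncation and lift its nonzero coefficients to the ring $A_0$ of Witt vectors of $k$. Call the lift $g$ and its principal part $\tilde F$. Then*
$$\gamma(\bar g)=\gamma(\tilde F)-(-1)^n\lambda(g)\quad\text{in }\mathrm{GW}(\operatorname{Frac}A_0),$$
*where $\gamma(\tilde F)$ is given by (1).*

In Section 7 we return to regular total spaces. Suppose $A$ is a discrete valuation ring with uniformizer $t$. Extending the terminology of [Az], we say that $X$ *looks like $F$ at $p$* if we can take $g_p=f-t$, where $f$ is a weighted homogeneous lift of $F$ plus terms of higher weighted degree.

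**Corollary 1.5.** *Suppose that at each singular point $p$, the scheme $X$ looks like a polynomial $F_p$ as above whose degree $e_p$ is invertible in $k$. Then*
$$\chi_c(X_\eta)-\chi_c(X_\sigma)=\sum_p\mathrm{Tr}_{K_p/K}\big(\kappa(F_p)+\langle t\rangle^{n+1}(-\langle e_p\rangle)^n\mu^q(F_p)\big).$$
*If the weights of $F$ are pairwise coprime and divide $e$, then $\kappa(F)=\langle e\prod a_i\rangle-\langle1\rangle$.*

Applying $\mathrm{sp}_t$ gives (1.2), now also in positive and mixed characteristic. For general weights, no formula involving only the weights, the degree and $\mu^q(F)$ can hold (Example 7.1).

We do not obtain a closed expression for $\gamma$ beyond the semi-quasi-homogeneous case. In characteristic zero it can be computed from a single embedded resolution of $\bar g$ (Remark 4.4).

Several ingredients have classical antecedents. For even $n$, the form $\lambda$ is an algebraic version of the intersection form on a versal deformation [VG]. Section 3 adapts the idea of localised characteristic classes [AS] to the motivic classes of [JY]. The reciprocity law of Section 5 is modelled on Zagier's [Za]. Its use is analogous to the fixed point formulas for Witt classes in [ACH] and the wall-crossing formula for signatures in [Me].

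## 2. Euler characteristics and residue forms

Let $L$ be a field of characteristic not 2. An element of $\mathrm{GW}(L)$ is determined by its rank and its class in $W(L)$. Purely inseparable extensions do not change $\mathrm{GW}(L)$, so the following facts apply to imperfect fields too.

**Property 2.1.**

(a) The map $\chi_c\colon K_0(\mathrm{Var}_L)\to\mathrm{GW}(L)$ is a ring homomorphism with $\chi_c(\mathbb A^1)=\langle-1\rangle$. Its rank is the étale Euler characteristic. It commutes with field extensions and with transfers along finite separable extensions [Az, §2].

(b) For smooth projective $Y$, the class $\chi_c(Y)$ is the degree of the Euler class of $T_Y$. It vanishes in $W(L)$ if $\dim Y$ is odd [Le, LR].

(c) Let $H$ be a homogeneous polynomial of degree $N\geq2$, with $N\in L^\times$, defining a smooth projective hypersurface $Y$ of even dimension. Then $\chi_c(Y)=\langle N\rangle(1-\mu^q(H))$ in $W(L)$ [LPLS, §3].

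In $W(L)$ we have $\chi_c(\mathbb G_m)=-2$. A weighted projective space with $r$ weights has the same decomposition into split tori as $\mathbb P^{r-1}$. Its class in $W(L)$ is therefore $1$ for odd $r$ and $0$ for even $r$.

For an equation $g$, the form $\mathrm{res}_g(uv)$ on $J(g)$ is nondegenerate, and $\mu^q(g)$ denotes its class. We use the standard rules for residues: base change, the transformation law and transitivity ([SS], [Ha, III.9]).

A change of coordinates multiplies $\mathrm{res}_g$ by the square of a unit, so it preserves $\mu^q(g)$ and $\lambda(g)$. The class $\mu^q$ is multiplicative for sums of functions in disjoint variables. For a constant unit $u$ we have $\mu^q(ug)=\langle u\rangle^{n+1}\mu^q(g)$. Since $\bar g$ is nilpotent in $J(\bar g)$, the equation $\bar g-t$ over $k\{t\}$ satisfies
$$\lambda(\bar g-t)=\langle t\rangle^{n+1}\mu^q(\bar g).\tag{2.1}$$

If $G$ is a polynomial whose global Jacobian ring $J[G]=A[x]/(\partial_iG)$ is finite over $A$, we define $\mu^q[G]$ and $\lambda[G]$ in the same way from $J[G]$.

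**Lemma 2.2.** *In the situation of Section 1.3, $\mathcal O^h_{X,p}\cong A_p\{x\}/(g)$ for an equation $g$.*

*Proof.* By flatness there is such a presentation with $\{\bar g=0\}$ smooth outside the origin. In characteristic zero the critical point of $\bar g$ is then isolated.

In characteristic $\ell$, put $u=\prod_i(1+x_i\bar g^{\ell m_i})$ with $m_i\ge1$. The origin is the only critical point of $u\bar g$ on $\{\bar g=0\}$. On the $n$-dimensional scheme $\operatorname{Spec}k(p)\{x\}[1/\bar g]$, the critical locus is cut out by the $n+1$ functions
$$\partial_i\bar g/\bar g+(x_i+\bar g^{-\ell m_i})^{-1}.$$
At a given point, the $i$-th function vanishes for at most one $m_i$. We can therefore choose $m_0,\dots,m_n$ successively so that each function lowers the dimension. The critical locus in this scheme is then empty. Now multiply $g$ by a lift of $u$. ∎

## 3. Localising the difference of Euler characteristics

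Call $f\colon X\to S$ *admissible* if it is separated, flat and of finite type, $X_\eta$ is smooth, and the non-smooth locus $Z$ is finite over $S$.

**Proposition 3.1.** *There are elements $\Delta(X)\in W(K)\times\mathbb Z$, for admissible $X$, with these properties.*

1. *If $X'\to X$ is separated, étale, of finite type and an isomorphism over $Z$, then $\Delta(X')=\Delta(X)$.*
2. *$\Delta$ is additive on disjoint unions.*
3. *If $X$ is proper, then $\Delta(X)=\chi_c(X_\eta)-\chi_c(X_\sigma)$.*

*Proof.* For the integer component, fix a strictly henselian trait over $S$ whose closed and generic points map to $\sigma$ and $\eta$. After base change to it, add up the Euler characteristics of the stalks of $R\Phi\,\mathbb F_2$. The three properties follow from [SGA7, XIII].

For the Witt component we use the six functors on the $\infty$-categories $\mathrm{SH}(-)[1/\ell]$. Let $E$ be the spectrum representing Balmer's Witt groups on regular $\mathbb Z[1/2]$-schemes. It is stable under base change [Ho, PW]. Inverting $\ell$ does not affect $E$ over $S$, since $4=0$ in $W(k)$ when $\ell>1$. The Witt groups of a local ring vanish in degrees not divisible by 4 [Ba], and $W(A)=W(k)$. Hence restriction along $i\colon\sigma\to S$ is an equivalence
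$$\Gamma(S,E)\simeq\Gamma(\sigma,E).\tag{3.1}$$

Let $\delta$ be the diagonal of $X\times_SX$, and put $P_X=\delta^*\mathrm{pr}_1^!\mathbf 1$. Apply $\delta^*$ to the adjunction map $\delta_!\mathbf 1\to\mathrm{pr}_1^!\mathbf 1$ and to the exchange map $\mathrm{pr}_2^*f^!\mathbf 1\to\mathrm{pr}_1^!\mathbf 1$. This gives
$$\mathbf 1_X\xrightarrow{\ c\ }P_X\xleftarrow{\ \epsilon\ }f^!\mathbf 1 .$$
The map $\epsilon$ is invertible where $f$ is smooth. For a scheme over a field it is always invertible, by the Künneth formula [JY, §2]. In that case $\epsilon^{-1}c$ is the characteristic class of the unit. If the scheme is proper, its degree is $\chi_c$ by the Lefschetz–Verdier formula [JY, §§3, 5].

Base change to $X_\sigma$, followed by the inverse of $\epsilon$ on $X_\sigma$, factors $f^!(\mathbf 1\to i_*\mathbf 1)$ as
$$f^!\mathbf 1\xrightarrow{\ \epsilon\ }P_X\longrightarrow f^!i_*\mathbf 1.\tag{3.2}$$
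The map $c$ and the factorisation (3.2) are built from exchange transformations, and so commute with étale pullback.

Let $Q_X$ be the cofibre of $\epsilon$. It is supported on $Z$, so $f_!Q_X=f_*Q_X$. Thus $c$ determines an element $q_X\in[\mathbf 1,E\otimes f_!Q_X]$. Define $R_X$ as the pushout of
$$E\longleftarrow E\otimes f_!f^!\mathbf 1\longrightarrow E\otimes f_!P_X .$$
There is a cofibre sequence $E\to R_X\to E\otimes f_!Q_X$. By (3.2), the map $E\to i_*i^*E$ extends to $\rho\colon R_X\to i_*i^*E$. By (3.1), $\rho$ splits the sequence on global sections:
$$[\mathbf 1,R_X]\cong W(k)\times[\mathbf 1,E\otimes f_!Q_X].$$
Let $o_X$ correspond to $(0,q_X)$. Since $R_X|_\eta=E$, its restriction to $\eta$ lies in $W(K)$. This is the Witt component of $\Delta(X)$.

For étale $\phi\colon X'\to X$, the counit $\phi_!\phi^*\to\mathrm{id}$ induces a map $R_{X'}\to R_X$ compatible with the maps from $E$ and to $i_*i^*E$. In the situation of (1), $q_{X'}$ maps to $q_X$, so $o_{X'}$ maps to $o_X$. For a disjoint union, $q_X$ is the sum of the images of the classes of the summands. This gives (2).

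If $X$ is proper, $c$ itself defines an element of $[\mathbf 1,R_X]$. Its components are $(\chi_c(X_\sigma),q_X)$, and its restriction to $\eta$ is $\chi_c(X_\eta)$. Hence $o_X=c-\chi_c(X_\sigma)$, which proves (3). ∎

**Corollary 3.2.**

1. *We have $\Delta(X)=\sum_{p\in Z_\sigma}\Delta_p(X)$, where $\Delta_p(X)$ depends only on the $A$-algebra $\mathcal O^h_{X,p}$. In particular, $\chi_c(X_\eta)=\chi_c(X_\sigma)$ for smooth proper $X$.*
2. *Let $L$ have characteristic zero, and let $Y\to\operatorname{Spec}L[v^{\pm1}]$ be smooth and proper. There are unique $\alpha(Y),\beta(Y)\in W(L)$ with*
$$\chi_c(Y_{L(v)})=\alpha(Y)+\langle v\rangle\beta(Y).$$
*The fibre over $1$ has class $\alpha(Y)+\beta(Y)$. If $Y$ extends to a smooth proper family over $\mathbb A^1$, then $\beta(Y)=0$ and the fibre over $0$ has class $\alpha(Y)$.*

*Proof.* Since $A$ is henselian, $Z$ is a disjoint union of henselian local schemes $Z_p$. Put $\Delta_p(X)=\Delta(X\setminus\bigcup_{q\ne p}Z_q)$. Any Nisnevich neighbourhood of $p$ can be shrunk so that the preimage of $Z$ maps isomorphically to $Z_p$. So (1) follows from the proposition.

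By (1), the class $\chi_c(Y_{L(v)})$ is unramified at each point of smooth reduction, and specializes there to the class of the fibre. Milnor's exact sequence for $W(L(v))$ [Sc, Ch. 6, §3] now gives (2). ∎

We write $\partial_v$ for the second residue at $v=0$, so that $\beta(Y)=\partial_v\chi_c(Y_{L(v)})$.

**Lemma 3.3.** *Let $\mathcal Y$ be a smooth proper tame stack over $S$ with diagonalisable stabilisers and projective coarse space $Y$. Then $\chi_c(Y_\eta)=\chi_c(Y_\sigma)$.*

*Proof.* We use induction on the relative dimension. By [Be, Theorem 1.2], a sequence of blow-ups in $S$-smooth centres and root constructions along $S$-smooth divisors leads to a stack with smooth coarse space. This space is again projective, so Corollary 3.2 applies to it.

A root construction does not change the coarse space. A blow-up replaces the coarse space of the centre by that of the exceptional divisor, and the induction hypothesis applies to both. Coarse spaces of tame stacks commute with base change, so additivity of $\chi_c$ finishes the proof. ∎

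## 4. The conductor formula for an arbitrary smoothing

For $G\in A[x_0,\dots,x_n]$, let $H^G\subset\mathbb P^{n+1}_A$ be the hypersurface defined by its homogenisation. Call $G$ *good* if its degree $N\ge2$ is even and invertible in $A$, and its leading form defines a smooth hypersurface in $\mathbb P^n_A$. Then $J[G]$ is free of rank $(N-1)^{n+1}$.

Let $\chi_{n,N}$ be the Euler number of a smooth hypersurface of dimension $n$ and degree $N$. Define $b(G)\in\mathrm{GW}(A)$ to have rank $\chi_{n,N}-(-1)^n(N-1)^{n+1}$, and Witt class $\langle N\rangle$ for even $n$ and $\mu^q[G]$ for odd $n$. It commutes with base change.

**Lemma 4.1.** *If $G$ is good over a field $L$ and $H^G$ is smooth, then $\chi_c(H^G)=b(G)+(-1)^n\lambda[G]$.*

*Proof.* The element $G$ is invertible in $J[G]$, so the ranks agree. For odd $n$ we have $\lambda[G]=\mu^q[G]$, and both sides vanish in $W(L)$.

Let $n$ be even and put $H(y,z)=z^NG(y/z)$. The residue form of $H-\tau z$ is nondegenerate over $L[\tau]$. By Harder's theorem [Sc, Ch. 6, §3], $\mu^q(H)=\mu^q[H-z]$.

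Since $G$ is good, $z$ is invertible on the critical scheme of $H-z$. We may therefore use the coordinates $x=y/z$ and $z$. The partial derivatives become $z^N\partial_iG$ and $NGz^{N-1}-1$, and the Jacobian ring is
$$J[G][z]/(NGz^{N-1}-1).$$
The factors $z^N$ are squares and can be dropped. By transitivity of residues, the form then pairs $uz^i$ with $vz^j$, for $0\le i,j\le N-2$, to
$$\mathrm{res}_G\big(uv/(NG)\big)\ \text{ if }i+j=N-2,\qquad 0\ \text{ otherwise.}$$
Only the middle summand $J[G]z^{N/2-1}$ contributes to the Witt class. Thus $\mu^q(H)=\langle-N\rangle\lambda[G]$ in $W(L)$, and Property 2.1(c) gives $\chi_c(H^G)=\langle N\rangle+\lambda[G]$. ∎

**Definition 4.2.** A *model* of an equation $g$ is a good polynomial $G$ such that $H^{\bar G}$ is smooth outside the origin and $G=\varphi(g)$ for an $A$-automorphism $\varphi$ of $A\{x\}$.

**Lemma 4.3.** *Let $g$ be an equation and $I=(\partial_0g,\dots,\partial_ng)$.*

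1. *If $g'-g\in I^3$, then $g'=\varphi(g)$ for an $A$-automorphism $\varphi$ of $A\{x\}$.*
2. *For every $s\ge0$ there is a model $G$ of $g$ with $G-g\in(x)^sI^3$.*

*Proof.* (1) This is Tougeron's argument [To]. Write $g'-g=\nabla g^{T}B\,\nabla g$, where the matrix $B$ has entries in $I$. Expand
$$g(x+v)=g+\nabla g^Tv+v^Tq(x,v)v.$$
We seek $v=U\nabla g$. It suffices to solve $U+U^Tq(x,U\nabla g)U=B$. Hensel's lemma gives a solution with entries in the maximal ideal. Then $x\mapsto x+U\nabla g$ is an automorphism.

(2) Put $I'=(x)^sI^3$. The ring $A\{x\}/I'$ is finite over $A$. Choose $r$ with $(x)^r\subset\bar I'$. For $N>r$, the polynomials of degree at most $N$ in $(x)^r$ generate the 1-jets at every point of $\mathbb P^{n+1}_k$ except the origin.

By Bertini's theorem there is a good $\bar G\equiv\bar g \bmod (x)^r$, of large degree $N$, with $H^{\bar G}$ smooth outside the origin. For finite $k$, use the version with prescribed local conditions [Po, Theorem 1.3].

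By Nakayama's lemma, the polynomials of degree at most $N$ surject onto $A\{x\}/I'$. Any lift of $\bar G$ of degree $N$ can therefore be corrected to a lift congruent to $g$ modulo $I'$. Now apply (1). ∎

*Proof of Theorem 1.2.* For a model $\bar G$ of $\bar g$ over $k$, put
$$\gamma_{\bar G}=b(\bar G)+(-1)^n\lambda[\bar G]-\chi_c(H^{\bar G}).\tag{4.1}$$

Let $G$ be a model of an equation $g$ over $A$. Since $A$ is henselian, $J[G]\cong J(g)\times J'$. The element $G$ is a unit of $J'$, because $H^{\bar G}$ is singular only at the origin. So the twisted residue form on $J'$ is nondegenerate over $A$, with reduction $\lambda[\bar G]$. Hence
$$\lambda[G]=\lambda(g)+\lambda[\bar G].\tag{4.2}$$

Suppose now that $g$ is invertible in $J(g)\otimes K$. Then $H^G_\eta$ is smooth, and Lemma 4.1 and (4.2) give
$$\chi_c(H^G_\eta)-\chi_c(H^G_\sigma)=\gamma_{\bar G}+(-1)^n\lambda(g).\tag{4.3}$$

Apply this first to $g=\bar g-t$ and $G=\bar G-t$ over $k\{t\}$. By Corollary 3.2, the left side depends only on $\bar g$. Thus $\gamma(\bar g):=\gamma_{\bar G}$ is independent of the model.

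For general $X$ and a singular point $p$, choose a model $G$ of $g_p$ over $A_p$, and regard $H^G$ as a proper $A$-scheme. Corollary 3.2 gives $\Delta_p(X)=\Delta(H^G)$. By Property 2.1(a), this is the transfer of (4.3). Summing over $p$ proves the theorem. ∎

**Remark 4.4.** By (4.1), $\gamma$ commutes with extensions of perfect fields. It is unchanged by changes of coordinates and by multiplying $\bar g$ by a nonzero square in $k$. Equation (2.1) gives
$$\gamma(\bar g)=\mathrm{sp}_t\Delta_0(\{\bar g=t\})-(-1)^n\mu^q(\bar g).\tag{4.4}$$
By Deligne's formula, the rank of $\gamma(\bar g)$ is $(-1)^{n+1}$ times the Swan conductor of the vanishing cycles of $\bar g$. In particular it is zero in characteristic zero. In that case the first term of (4.4) is $\chi_c(\Psi_{\bar g}\mathbf 1|_0)-\langle1\rangle$ [Az, §§3, 7], which [AIS, Theorem 8.6] computes from an embedded resolution.

## 5. Dedekind forms and cyclic quotients

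All identities in this section are in Witt rings.

### 5.1. Reciprocity

We have $2\theta=\theta^2=0$. The form $D_d(c)$ depends only on the nonzero residues of the $c_i$ modulo $d$. Moreover,
$$D_d(c)=0\quad\text{if the number of entries not divisible by }d\text{ is odd.}\tag{5.1}$$
Indeed, for odd $d$, the root $\zeta$ is a square in $\mathbb Q(\zeta)$, so each $1-\zeta^{c_i}$ is a square times a purely imaginary number. The same is true of a product of an odd number of them. The trace form scaled by a purely imaginary number vanishes on the maximal real subfield, so it is hyperbolic. The case of even $d$ follows from the definition.

For a sequence $c$ of nonzero integers of odd length, put
$$\pi(c)=\Big\langle\prod c_i\Big\rangle,\qquad \varepsilon(c)=\operatorname{sign}\prod c_i.$$
For even length put $\pi(c)=\varepsilon(c)=0$. Let $c[d]$ be the subsequence of entries divisible by $d$.

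**Lemma 5.1.** *In $W(\mathbb Q)$ we have $\sum_{d\ge1}D_d(c)\,\pi(c[d])=\varepsilon(c)$.*

*Proof.* For even length every term vanishes, by (5.1). Suppose the length is odd, and let $R(c)$ be the sum over odd $d$.

Put $P=\prod(1-z^{c_i})$. The ring $\mathbb Z[\tfrac12][z^{\pm1}]/(P)$ carries the nondegenerate form
$$(u,v)\mapsto-\operatorname{Res}\frac{uv\,dz}{zP},$$
where residues are summed over the roots of $P$. Cyclotomic polynomials of odd and even index are comaximal over $\mathbb Z[\frac12]$. So the roots of odd order give an orthogonal summand over this ring.

At a primitive $d$-th root $\zeta$, write $z=\zeta(1+y)$. If $c[d]$ has length $m$, then
$$P=(-y)^m\prod_{d\mid c_i}c_i\prod_{d\nmid c_i}(1-\zeta^{c_i})\cdot(1+O(y)).$$
For odd $d$, the corresponding local factor over $\mathbb Q$ therefore has Witt class $D_d(c)\pi(c[d])$. Thus $R(c)$ comes from
$$W(\mathbb Z[\tfrac12])=\mathbb Z\oplus(\mathbb Z/2)\theta .$$
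This group is detected by the signature and the parity of the 2-adic valuation $v_2$ of the determinant [MH, IV.2].

A term with odd $d>1$ has signature zero, since $\mathbb Q(\zeta)$ is totally imaginary. Its determinant has even valuation, since $\mathbb Q(\zeta)$ has even degree and odd discriminant, and the $1-\zeta^{c_i}$ are units at 2. Both invariants of $R(c)$ thus come from the term $d=1$:
$$R(c)=\varepsilon(c)+v_2\Big(\prod c_i\Big)\theta.$$

For $r\geq 1$, the terms with $v_2(d)=r$ sum to $\theta R(c[2^r])=\theta$ if $c[2^r]$ has odd length, and to zero otherwise. The lengths of these subsequences add up to $v_2(\prod c_i)$. Hence the even $d$ cancel the second term of $R(c)$. ∎

### 5.2. Fixed points and quotients

Let $L$ be a field of characteristic zero.

**Lemma 5.2.** *Let $\mathbb G_m$ act on a smooth connected $L$-variety $Y$, and let $w\colon Y\to\mathbb A^1$ be projective and homogeneous of degree $m\geq1$. Let $Y_j$ be the components of the fixed locus, with normal weights $c^j$. Then*
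$$\sum_j\pi(c^j)\chi_c(Y_j)=\langle m\rangle\,\alpha(Y|_{\mathbb G_m}).$$

*Proof.* Let $\xi$ be the vector field generating the action. Since $dw(\xi)=mw$, the map $w$ is smooth over $\mathbb G_m$. If $r=\dim Y$ is even, both sides vanish by Property 2.1(b). Assume $r$ is odd. We use Euler classes in the cohomology of the Witt sheaf $\mathcal W$ [Le].

Let $V$ be a bundle of rank $r$ on $Y$, with tautological section $s$ on its total space. The class $e(V/s)$ is defined on the complement of the zero section. Its boundary lies in
$$H^r_Y(V,\mathcal W(\det V^\vee))=H^0(Y,\mathcal W)\cdot\mathrm{th}(V).$$
The coefficient of the Thom class can be computed on a trivialising open cover. So it is the image of a constant $u_r\in W(\mathbb Q)$ depending only on $r$. Taking $V=T_Y$ and pulling back along $\xi$ gives
$$\partial\, e(T_Y/\xi)=u_r\,e(T_Y,\xi)\quad\text{in }H^r_{w^{-1}(0)}(Y,\mathcal W(\omega_Y)).$$

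Push this identity forward along $w$. The zero scheme of $\xi$ is $\coprod Y_j$, and the derivative of $\xi$ acts on the normal bundle of $Y_j$ with eigenvalues $c^j_i$. By the excess intersection formula [DJK, §3.3] and Property 2.1(b), the right side becomes $u_r\sum_j\pi(c^j)\chi_c(Y_j)$. Here the components of even codimension contribute zero, since they have odd dimension.

Over $\mathbb G_m$ we have $T_Y/\xi\cong T_{Y/\mathbb G_m}$. The two identifications of its determinant with $\det T_Y$, given by $\xi$ and by $dw$, differ by the factor $mw$. Pushforward commutes with boundaries. So, up to a sign depending only on $r$, the left side becomes
$$\partial_v\big(\langle mv\rangle\chi_c(Y_{L(v)})\big)=\langle m\rangle\alpha(Y|_{\mathbb G_m}).$$
Absorb that sign into $u_r$. The example $Y=\mathbb P^{r-1}\times\mathbb A^1$ with $m=1$ shows that $u_r=1$. ∎

Let $\mu_m$ act on a smooth projective variety $C$. Let it act on $C\times\mathbb G_m$ by $\zeta(y,s)=(\zeta y,\zeta^{-1}s)$. The quotient is smooth and projective over $\mathbb G_m$ via $v=s^m$. We put
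$$\chi^+(C)=\alpha\big((C\times\mathbb G_m)/\mu_m\big).$$

**Proposition 5.3.** *Let $\mu_m$ act on a smooth projective $L$-variety $Z$. For $d\mid m$, divide $Z^{\mu_d}$ into open and closed pieces $C$ according to the weights $\nu_C$ of $\mu_d$ on the normal bundle. Then*
$$\chi_c(Z/\mu_m)=\langle m\rangle\sum_{d\mid m}\ \sum_{C\subset Z^{\mu_d}}D_d(\nu_C)\,\chi^+(C).$$

*Proof.* The group $\mathbb G_m$ acts on $(Z\times\mathbb A^1)/\mu_m$ through the coordinate $s$. Choose an equivariant projective resolution $Y$ which is an isomorphism over $U=(Z\times\mathbb G_m)/\mu_m$ [Ko, Ch. 3]. The function $w=s^m$ is projective and homogeneous of degree $m$, and $U/\mathbb G_m=Z/\mu_m$.

Let $Y_j$ be the fixed components, with normal weights $c^j$. Let $Y_j^\pm$ be their attracting and repelling sets. Since $w$ is proper,
$$Y=\coprod_j Y_j^+,\qquad Y\setminus U=\coprod_j Y_j^-.$$
Each $Y_j^\pm$ is, Zariski locally on $Y_j$, the product of $Y_j$ with a representation [BB, He].

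A $\mathbb G_m$-variety without fixed points can be stratified into pieces with geometric quotients. Summing $\chi_c$ of these quotients gives an additive invariant. Apply it to the two decompositions with the fixed points removed. The quotient of $Y_j^\pm\setminus Y_j$ is a locally trivial bundle of weighted projective spaces, whose weights are the absolute values of the positive or negative entries of $c^j$. Subtracting, we obtain
$$\chi_c(Z/\mu_m)=\sum_j\varepsilon(c^j)\chi_c(Y_j)=\sum_d\sum_jD_d(c^j)\,\pi(c^j[d])\,\chi_c(Y_j),$$
where the second equality is Lemma 5.1.

Fix $d$, and group the $Y_j$ by the component $Y'$ of $Y^{\mu_d}$ containing them. Then $D_d(c^j)=D_d(\nu_{Y'})$, and $c^j[d]$ lists the normal weights of $Y_j$ in $Y'$. By Lemma 5.2, this component contributes $\langle m\rangle D_d(\nu_{Y'})\alpha(Y'\cap U)$.

Finally, $U^{\mu_d}$ is empty unless $d\mid m$. When $d\mid m$, it equals $(Z^{\mu_d}\times\mathbb G_m)/\mu_m$, with the same normal weights as $Z^{\mu_d}$. ∎

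## 6. The quasi-homogeneous case

### 6.1. Weighted homogeneous polynomials in characteristic zero

In this subsection $k$ has characteristic zero.

**Lemma 6.1.** *Let $h$ be a weighted homogeneous polynomial on an affine space $M$, with an isolated critical point at the origin. Suppose it is invariant under a diagonal action of $\mu_m$. Then $h$ extends to an invariant projective morphism $\overline M\to\mathbb A^1$, smooth outside the origin. The boundary $\overline M\setminus M$ is a union of invariant divisors $B_i$, all of whose intersections $B_I$, for $I\ne\emptyset$, are smooth over $\mathbb A^1$.*

*Proof.* Let $h$ have weights $b$ and degree $r$. Start with $\{h(x)=ts^r\}\subset\mathbb P(b,1)\times\mathbb A^1$. Its chart $x_i\ne0$ is the quotient of $\{h|_{x_i=1}=ts^r\}$ by $\mu_{b_i}$. Along $s=0$, this hypersurface is smooth over the $(s,t)$-plane.

Over $\bar k$, linearise the action of the stabiliser of a boundary point, keeping $s$ and $t$ among the coordinates. This shows that the compactification, with its boundary, is étale locally the product of $\mathbb A^1_t$ with a fixed pair.

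Apply functorial resolution, and then functorial principalisation of the boundary [Ko, Theorems 3.35, 3.36]. Both commute with smooth morphisms and field extensions. They therefore preserve the action and the local product structure. ∎

Let $F$ be weighted homogeneous, with an isolated critical point at the origin. For $d\mid e$, it is $\mu_d$-invariant, so its normal derivatives vanish along the fixed subspace of $\mu_d$. Hence $F^{(d)}$ also has an isolated critical point. This argument applies whenever $e\in k^\times$.

**Theorem 6.2.** *Let $V(F)\subset\mathbb P(a_0,\dots,a_n)$ be the hypersurface defined by $F$. In $W(k)$ we have $\chi_c(V(F))=0$ for even $n$, and*
$$\chi_c(V(F))=1-\langle e\rangle\sum_{d\mid e}D_d(a)\,\mu^q(F^{(d)})\quad\text{for odd }n.$$

*Proof.* Let $\mu_e$ act on $M=\mathbb A^{n+1}\times\mathbb A^1$ with weights $(a,0)$. Put $h=F(x)+z^2$, and let $M_t$ be its generic fibre, over $k(t)$. We compute $\partial_t\chi_c(M_t/\mu_e)$ in two ways.

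On $\mathbb A^{n+1}/\mu_e$, the function $F$ has degree one for the action of $\mathbb G_m/\mu_e$. It is therefore a trivial fibration over $\mathbb G_m$, with fibre $T_1=\mathbb P(a)\setminus V(F)$. Its zero fibre $T_0$ is a cone over $V(F)$, so $\chi_c(T_0)=1-2\chi_c(V(F))$.

Project $M_t/\mu_e$ to the $z$-line. The subscheme $z^2=t$ has class $\langle2\rangle+\langle2t\rangle$, so
$$\chi_c(M_t/\mu_e)=\langle-1\rangle\chi_c(T_1)+(\langle2\rangle+\langle2t\rangle)\big(\chi_c(T_0)-\chi_c(T_1)\big).$$
Consequently
$$\partial_t\chi_c(M_t/\mu_e)=\langle2\rangle\big(1-\chi_c(\mathbb P(a))-\chi_c(V(F))\big).\tag{6.1}$$

For the second computation, take $\overline M$ from Lemma 6.1 and put $B_\emptyset=\overline M$. Then
$$\chi_c(M_t/\mu_e)=\sum_I(-1)^{|I|}\chi_c(B_{I,t}/\mu_e).$$
Apply Proposition 5.3 over $k(t)$ to each term. The pieces that occur are the generic fibres $C_t$ of pieces $C$ of $B_I^{\mu_d}$.

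Let $C^v$ be the twist of $C$, over $k(v)$, by the torsor $s^e=v$. By definition,
$$\chi_c(C^v_t)=\chi^+(C_t)+\langle v\rangle\beta\quad\text{with }\beta\in W(k(t)).$$
So $\partial_t\chi^+(C_t)$ is the first component of $\partial_t\chi_c(C^v_t)\in W(k)\oplus\langle v\rangle W(k)$.

If $C$ does not contain the origin, it is smooth over $\mathbb A^1$ and this residue is zero. For each $d\mid e$, exactly one piece contains the origin. For this piece $D_d(\nu_C)=D_d(a)$, and its relative dimension is the number $n_d$ of variables of $F^{(d)}$. If $n_d$ is odd, the residue is again zero.

Suppose $n_d$ is even. Near the origin, the map $C^v\to\mathbb A^1$ is $v^{-1}F^{(d)}+z^2$. Theorem 1.2 and (2.1) give
$$\partial_t\chi_c(C^v_t)=\mu^q(v^{-1}F^{(d)}+z^2)=\langle2\rangle\mu^q(F^{(d)}).$$
Therefore
$$\partial_t\chi_c(M_t/\mu_e)=\langle2e\rangle\sum_{d\mid e,\ n_d\text{ even}}D_d(a)\mu^q(F^{(d)}).$$

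By (5.1), $D_d(a)=0$ unless $n_d\equiv n+1\pmod 2$. So the sum vanishes for even $n$, and the parity condition can be dropped for odd $n$. Comparison with (6.1) proves the theorem. ∎

**Corollary 6.3.** *In characteristic zero, Theorem 1.4(1) holds for $\bar g=F$.*

*Proof.* Both sides have rank zero, so we work in $W(k)$. Apply Lemma 6.1 to $F$. By Corollary 3.2, the boundary has the same class over $0$ and over $1$. Hence (4.4) gives
$$\gamma(F)+(-1)^n\mu^q(F)=\chi_c(F^{-1}(1))-\chi_c(F^{-1}(0)).$$

Put $F^\sharp=F-s^e$, where $s$ has weight 1. Then $F^{-1}(1)=V(F^\sharp)\setminus V(F)$, and $\chi_c(F^{-1}(0))=1-2\chi_c(V(F))$. The right side above is therefore
$$\chi_c(V(F^\sharp))+\chi_c(V(F))-1.$$
For odd $n$, Theorem 6.2 identifies this with $\kappa(F)-\langle e\rangle\mu^q(F)$, as required.

For even $n$, it gives $\kappa(F)-\langle e\rangle\mu^q(F)\mu^q(-s^e)$. If $e$ is even, then $\mu^q(-s^e)=\langle-e\rangle$, and we obtain $\kappa(F)+\mu^q(F)$. If $e$ is odd, the graded ring $J(F)$ has its socle in the odd degree $(n+1)e-2\sum a_i$. Then $\mu^q(F)=0$ in $W(k)$, and the same conclusion holds. ∎

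### 6.2. Higher order terms and positive characteristic

**Proposition 6.4.** *Let $A$ be a discrete valuation ring as in Section 1.3, with $\operatorname{char}K=0$. Let $g\in A[x]$ be an equation without linear terms. Suppose $g=F+(\text{terms of weighted degree}>e)$, where $F$ has weighted degree $e$ and $\{\bar F=0\}$ is smooth outside the origin. Let $g_K$ be the germ of $g$ at the origin over $K$. Then*
$$\gamma(\bar g)=\gamma(g_K)-(-1)^n\lambda(g).$$

*Proof.* Choose a model $G$ by Lemma 4.3(2), with $s>e$ large enough that Lemma 4.3(1) also applies to $G_K$ and $g_K$. Then $G$ again has principal part $F$.

Let $\mathcal H$ be the stack-theoretic weighted blow-up of $H^G$ along the zero section. Over the affine part it is
$$\big[\{(x,y):x\ne0,\ y^{-e}G(y^{a_0}x_0,\dots,y^{a_n}x_n)=0\}\,/\,\mathbb G_m\big],$$
with weights $(a,-1)$. Its exceptional divisor is $\mathcal V=[(\{F=0\}\setminus0)/\mathbb G_m]$. Both stacks are proper and flat over $A$. They are tame, with diagonalisable stabilisers and projective coarse spaces.

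The fibre $\mathcal V_\sigma$ is smooth by assumption. It is a Cartier divisor in $\mathcal H_\sigma$ with smooth complement, so $\mathcal H_\sigma$ is smooth. By properness, both stacks are smooth over $A$.

Since $\mathcal H\setminus\mathcal V=H^G\setminus0$, the polynomial $G_K$ is a model of $g_K$. Lemma 3.3, applied to both stacks, gives $\chi_c(H^G_\eta)=\chi_c(H^G_\sigma)$. Now compare (4.1) over $K$ and over $k$, using (4.2). ∎

*Proof of Theorem 1.4.* By Lemma 4.3(1), we may assume that $\bar g$ is a polynomial.

Suppose first that $e\in k^\times$. Euler's relation shows that the $\partial_iF$ form a regular sequence. They are the initial forms of the $\partial_i\bar g$, so $F$ and $\bar g$ both have Milnor number $\prod(e/a_i-1)$. Consider the equation
$$g_\tau=\tau^{-2e}\bar g(\tau^{2a_0}x_0,\dots,\tau^{2a_n}x_n)$$
over $k\{\tau\}$. It reduces to $F$. Over the fraction field, it differs from $\bar g$ by a change of coordinates and a square factor. Equality of the Milnor numbers shows that the generic fibre of $J(g_\tau)$ is supported at the origin. Thus $\lambda(g_\tau)=0$ and
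$$\mu^q(\bar g)=\mu^q(F).\tag{6.2}$$

In characteristic zero, Proposition 6.4 and Remark 4.4 now give $\gamma(\bar g)=\gamma(F)$. Corollary 6.3 proves (1) in this case.

In positive characteristic, and for any $e$, lift $\bar g$ to $g$ over $A_0$ as in (2). Proposition 6.4 and the characteristic zero case give
$$\gamma(\bar g)=\gamma(\tilde F)-(-1)^n\lambda(g).$$
This proves (2). If $e\in k^\times$, the Milnor numbers at the origin agree on the two fibres, so $\lambda(g)=0$. Every form in the expression for $\gamma(\tilde F)$ is then nondegenerate over $A_0$, and reduces to the corresponding form for $F$. This proves (1). ∎

## 7. Regular total spaces and examples

*Proof of Corollary 1.5.* Write $g_p=f-t$. As in the preceding proof, the Milnor numbers of $f$ at the origin agree on the two fibres. Hence $f$ is nilpotent in $J(f)\otimes K_p$, and $t-f$ is $t$ times a square there. By (6.2),
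$$\lambda(g_p)=\langle t\rangle^{n+1}\mu^q(F_p).$$
Theorems 1.2 and 1.4(1) give the first assertion.

Now suppose the weights are pairwise coprime and divide $e$. An integer $d>1$ divides at most one weight. If it divides one, then $D_d(a^\sharp)=0$ by (5.1). If it divides none, then $F^{(d)}$ has no variables. Thus
$$\kappa(F)=-\langle e\rangle\sum_{d\mid e,\ d>1}D_d(a^\sharp).$$
Lemma 5.1, for the sequence $(a^\sharp,e)$ of odd length, reads
$$\Big\langle e\prod a_i\Big\rangle+\langle e\rangle\sum_{d\mid e,\ d>1}D_d(a^\sharp)=1.$$
This holds in $W(\mathbb Z[1/2e])\subset W(\mathbb Q)$, hence in $W(k)$. The second assertion follows. ∎

**Example 7.1.** Suppose $6\in k^\times$, and let $F_b=x^2-by^2+z^3$ with $b\in k^\times$. This is a form of the surface singularity $A_2$, with $a^\sharp=(3,3,2,1)$ and $e=6$. We have $D_2=D_6=0$ and $D_3=\langle6\rangle-\langle2\rangle$, while $\mu^q(F_b^{(3)})=\langle-b\rangle$. Therefore
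$$\gamma(F_b)=\langle b\rangle\big(\langle1\rangle-\langle3\rangle\big).$$

The Jacobian ring is $k[z]/(z^2)$. Rescaling $z$ shows that this ring, with its residue functional, is independent of $b$ up to isomorphism. Over $\mathbb Q$, however, $\gamma(F_1)\ne\gamma(F_{-1})$, because 3 is not a sum of two rational squares. So the weights, the degree and the Jacobian ring with its residue do not determine the local term.

Now lift $b$ to $A$ and consider $g=F_b+uz+v$, with $u,v$ in the maximal ideal. Suppose that $u$ and $\delta=-4u^3-27v^2$ are nonzero. Computing $\lambda(g)$ in the basis $1,z$ gives the local term
$$\langle b\rangle\big(\langle1\rangle-\langle3\rangle+\langle2u\rangle+\langle6u\delta\rangle\big).$$

**Example 7.2.** Let $k$ have characteristic $\ell>2$, and take the wildly ramified germ $\bar g=x^\ell+x^{\ell+1}$. Over the Witt vectors, $\gamma(x^\ell)=\langle\ell\rangle-\langle1\rangle$. The lift $g=x^\ell+x^{\ell+1}$ has one further critical point, $x=-\ell/(\ell+1)$, which gives $\lambda(g)=\langle\ell\rangle$. Theorem 1.4(2) yields $\gamma(\bar g)=-\langle1\rangle$. Its rank is minus the Swan conductor, as in Remark 4.4.

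## References

- [ACH] J. P. Alexander, P. E. Conner, G. C. Hamrick, *Odd order group actions and Witt classification of innerproducts*, Lecture Notes in Math. 625 (1977).
- [AIS] J. Ayoub, F. Ivorra, J. Sebag, *Motives of rigid analytic tubes and nearby motivic sheaves*, Ann. Sci. ÉNS 50 (2017).
- [AS] A. Abbes, T. Saito, *The characteristic class and ramification of an ℓ-adic étale sheaf*, Invent. Math. 168 (2007).
- [Az] R. Azouri, *Motivic Euler characteristic of nearby cycles and a generalized quadratic conductor formula*, arXiv:2101.02686.
- [Az2] R. Azouri, *Motivic nearby cycles and their monodromy at a singular point*, arXiv:2511.07668.
- [Ba] P. Balmer, *Triangular Witt groups II*, Math. Z. 236 (2001).
- [BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973).
- [Be] D. Bergh, *Functorial destackification of tame stacks with abelian stabilisers*, Compos. Math. 153 (2017).
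- [BP] D. Beraldo, M. Pippi, *Proof of the Deligne–Milnor conjecture*, arXiv:2410.02327.
- [DJK] F. Déglise, F. Jin, A. Khan, *Fundamental classes in motivic homotopy theory*, J. Eur. Math. Soc. 23 (2021).
- [Ha] R. Hartshorne, *Residues and duality*, Lecture Notes in Math. 20 (1966).
- [He] W. Hesselink, *Concentration under actions of algebraic groups*, in Lecture Notes in Math. 867 (1981).
- [Ho] J. Hornbostel, *$A^1$-representability of hermitian K-theory and Witt groups*, Topology 44 (2005).
- [JY] F. Jin, E. Yang, *Künneth formulas for motives and additivity of traces*, Adv. Math. 376 (2021).
- [Ko] J. Kollár, *Lectures on resolution of singularities*, Princeton, 2007.
- [KW] J. Kass, K. Wickelgren, *The class of Eisenbud–Khimshiashvili–Levine is the local $\mathbb A^1$-Brouwer degree*, Duke Math. J. 168 (2019).
- [Le] M. Levine, *Aspects of enumerative geometry with quadratic forms*, Doc. Math. 25 (2020).
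- [LPLS] M. Levine, S. Pepin Lehalleur, V. Srinivas, *Euler characteristics of homogeneous and weighted-homogeneous hypersurfaces*, Adv. Math. 441 (2024).
- [LR] M. Levine, A. Raksit, *Motivic Gauss–Bonnet formulas*, Algebra Number Theory 14 (2020).
- [Me] D. Metzler, *A wall-crossing formula for the signature of symplectic quotients*, Trans. Amer. Math. Soc. 352 (2000).
- [MH] J. Milnor, D. Husemoller, *Symmetric bilinear forms*, Springer, 1973.
- [Mi] J. Milnor, *Singular points of complex hypersurfaces*, Princeton, 1968.
- [MO] J. Milnor, P. Orlik, *Isolated singularities defined by weighted homogeneous polynomials*, Topology 9 (1970).
- [Po] B. Poonen, *Bertini theorems over finite fields*, Ann. of Math. 160 (2004).
- [PW] I. Panin, C. Walter, *On the motivic commutative ring spectrum BO*, St. Petersburg Math. J. 30 (2019).
- [Sc] W. Scharlau, *Quadratic and Hermitian forms*, Springer, 1985.
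- [SGA7] P. Deligne, N. Katz, *Groupes de monodromie en géométrie algébrique II*, Lecture Notes in Math. 340 (1973).
- [SS] G. Scheja, U. Storch, *Über Spurfunktionen bei vollständigen Durchschnitten*, J. Reine Angew. Math. 278/279 (1975).
- [To] J.-C. Tougeron, *Idéaux de fonctions différentiables I*, Ann. Inst. Fourier 18 (1968).
- [VG] A. Varchenko, A. Givental, *Mapping of periods and intersection form*, Funct. Anal. Appl. 16 (1982).
- [Za] D. Zagier, *Higher dimensional Dedekind sums*, Math. Ann. 202 (1973).
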